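\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rsc}{\mathcal R}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
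\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\title{\bf Restriction of holonomic $D$-modules --- a complex of size independent of the roots of the $b$-function, and a square root algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Our aim is to remove the integral roots of the $b$-function from the size of the complex that computes the restriction of a holonomic $D$-module, and to determine what part they still play in the cost of the computation.

Let $K$ be a field of characteristic zero. Let $D=A_{d+n}$ be the Weyl algebra on the variables $(t,x)=(t_1,\dots,t_d,x_1,\dots,x_n)$, where $d\ge1$ and $n\ge0$. Let $M=D^r/N$ be a holonomic module with generators $u_1,\dots,u_r$ and relations of total degree at most $\delta$. Its restriction to $Y=\{t=0\}$ is the complex of $A_n$-modules
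\[
M_Y^\bullet=(D/(t_1D+\dots+t_dD))\otimes^L_DM .
\]
Let $b(\theta)$ be the $b$-function of $M$ along $Y$ for these generators. Throughout, $k\ge2$ is an integer such that no integral root of $b$ exceeds $k$.

Oaku and Takayama \cite[Theorem 5.3, Algorithm 5.4]{OT}, extending the case $d=1$ of \cite{Oaku}, compute $M_Y^\bullet$ by truncating a free resolution between the smallest and the largest integral root of $b$. If these roots are $0$ and $k$, the truncated complex has ranks of order $k^d$. The operator $t\partial_t-k$ shows that $k$ is not controlled by the degrees of the equations.

We write $B$ for a quantity $(r+\delta+1)^{2^{O(d+n)}}$, which is the usual size of Gr\"obner bases and does not depend on the coefficients. We prove the following for all $d$ and $n$, with no regularity or genericity assumption.
\begin{enumerate}
\item
$M_Y^\bullet$ is quasi-isomorphic to an explicit complex of holonomic $A_n$-modules, each having at most $B$ generators and relations, of degree at most $B$ (Theorem \ref{th:complex}).
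\item
Presentations of all the $H^i(M_Y^\bullet)$, and their multiplicities, can be computed deterministically in
\[
B\,\sqrt k\,(\log k)^{O(1)}
\]
operations (Theorem \ref{th:cost}). For $n\ge1$ the polynomial coefficients of the presentations are given by a straight-line program, and their expanded form costs $B\,k^n(\log k)^{O(1)}$. In both cases the codimension $d$ has disappeared from the exponent of $k$.
\item
The same holds for tensor products, localizations, local cohomology, de Rham cohomology and $\Ext$ groups of holonomic modules (Corollary \ref{cor:functors}).
\item
When $Y$ is a point, the dependence on $k$ is, up to logarithms, that of evaluating a \emph{matrix factorial} $U(k-1)\cdots U(1)U(0)$, where $U$ is a polynomial matrix of fixed size and degree: each problem reduces to the other. Over $\Q$ the bit cost is then quasi-linear in $k$. This is optimal, because the output includes the classes of the $u_i$ (Proposition \ref{prop:converse}).
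\end{enumerate}
The first statement is false for modules that are only specializable (Example \ref{ex:spec}). We do not prove that $1/2$ is the best exponent for matrix factorials. The factor $B$ is large, and the algorithm has not been implemented.

The method of \cite{OT} was extended to complexes by Walther \cite{Walther} and combined with minimal resolutions in \cite{OTmin}; the truncation remains the same. Brochet, Chyzak and Lairez \cite{BCL} obtain a faster integration algorithm by avoiding $b$-functions, but then have no effective criterion that all relations have been found. Nakayama and Takayama \cite{NT} treat hypergeometric systems with parameters by means of contiguity relations. The closest result on the dependence on $k$ is due to Bostan, Cluzeau and Salvy \cite{BCS}. They reduce the polynomial solutions of one ordinary differential equation to a matrix factorial, to which the methods of Chudnovsky and Chudnovsky \cite{CC} apply. We know of no such reduction for holonomic systems in several variables. The recent boundedness theorems of Mochizuki \cite{Mochizuki} concern the existence of parameter spaces for holonomic modules, and are not used here.

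Our method uses the $V$-filtrations of all weights on $t$ at the same time. We cut the resolution by a polytope of fixed size and let the polytope move in $\R^d$. After a localization, the resulting submodule of $M$ changes only when a facet meets an integral root of the $b$-function for its normal direction. Thus $M_Y^\bullet$ is a cellular complex on an arrangement of at most $B$ hyperplanes. The roots determine only the positions of the hyperplanes, and moving the polytope from one cell to another is a product of matrix factorials.

Several ingredients have earlier sources. A fan on whose cones the $V$-filtrations are compatible, with one $b$-function for each ray, is Sabbah's idea \cite{Sabbah}; see also \cite{ACG,CG}, and \cite{DY} for multivariate $V$-filtrations. The role of translated hyperplanes for the Mellin transform appears in Loeser and Sabbah \cite{LS}. The periodic cell decomposition in Section \ref{sec:restriction} is the one used, following Bondal, for resolutions on toric varieties \cite{HHL}.

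\section{$V$-filtrations and free resolution}\label{sec:resolution}

We call a quantity \emph{bounded} if it is at most $(r+\delta+1)^{2^{O(d+n)}}$ with an absolute constant. The letter $B$ denotes such a bound and may change from line to line. All these bounds are effective, so an algorithm may use them. A presentation is bounded if the numbers of generators and relations and the degrees are bounded. We assume that the given relations of $M$ are linearly independent over $K$, so that their number is bounded.

An \emph{operation} is an arithmetic operation or zero test in $K$, or a bit operation on auxiliary integers. A computation is bounded if it uses a bounded number of operations. A bounded number raised to a power polynomial in $d+n$ is bounded. The next lemma will be applied to its own output only a fixed number of times.

\begin{lemma}\label{lem:bounds}
Let $E=A_m[y_1,\dots,y_p]$ with $m,p\ge0$ and $m+p=O(d+n)$. Let $E^{(h)}$ be its homogenization, in which $[\partial_{x_i},x_i]=h^2$. Let $E^\mu/I$ be a bounded presentation, and let $I^{(h)}$ be generated by the homogenized relations.
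\begin{enumerate}
\item
For any monomial order, extended to $E^\mu$ as term over position or position over term, $I$ has a Gr\"obner basis of bounded degree.
\item
The syzygies of the relations are generated in bounded degree. An element of $I$ of bounded degree is a combination of the relations with coefficients of bounded degree.
\item
Let $w$ be an integral weight for which $x_i$ and $\partial_{x_i}$ have opposite weights and $h$ has weight zero. Then $(E^{(h)})^\mu/\init_w(I^{(h)})$ has a free resolution, homogeneous for the degree and for $w$, in which each basis element has the degree and weight of a monomial of bounded degree. The bound is independent of $w$. Setting $h=1$ gives a resolution of $E^\mu/\init_w(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Aschenbrenner and Leykin \cite[Theorem 0.1]{AL} prove the following for an algebra of solvable type with $\nu$ generators and commutation relations of degree at most two. A left ideal generated in degree at most $q$ has a Gr\"obner basis of degree at most $2(q^2/2+q)^{2^{\nu-1}}$.

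Adjoin two central variables $X_1,X_2$, replace the $i$-th unit vector by $X_1^iX_2^{\mu-i}$, and use a block order. The part of degree $\mu$ in $X_1,X_2$ of the resulting ideal is $I$. This gives (1), and also its analogue for $E^{(h)}$ when $h^2\prec x_i\partial_{x_i}$.

For (2), apply (1) to the graph of the map defined by the relations, with position over term. To express $f\in I$, add $f$ to the relations and rank its position directly after those of $E^\mu$. The Gr\"obner basis then contains a syzygy in which $f$ has a nonzero constant coefficient.

For (3), compare monomials by degree, then by $w$, then by preferring the smaller power of $h$, then lexicographically. The $w$-initial forms of a homogeneous Gr\"obner basis of $I^{(h)}$ form a Gr\"obner basis of $\init_w(I^{(h)})$. Apply Schreyer's construction to it (see \cite[Section 9]{OT}; central variables make no difference). Every basis element of the resolution has the degree and weight of a least common multiple of leading monomials of that Gr\"obner basis. Finally, setting $h=1$ is exact on graded modules and sends $\init_w(I^{(h)})$ onto $\init_w(I)$.
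\end{proof}

Write $\partial_i=\partial_{t_i}$ and $s_i=t_i\partial_i$. Let $e_1,\dots,e_d$ be the unit vectors of $\Z^d$, and put $\one=e_1+\dots+e_d$. We grade $D=\bigoplus_{\alpha\in\Z^d}D_\alpha$ by giving weight $e_i$ to $\partial_i$, weight $-e_i$ to $t_i$, and weight zero to $A_n$. Then $D_0=A_n[s]$, and
\begin{equation}\label{eq:shift}
Pf(s)=f(s+\alpha)P\qquad(P\in D_\alpha,\ f\in K[s]).
\end{equation}
For $w\in\Z^d$, the subspaces $\bigoplus_{\pair w\alpha\le j}D_\alpha$ and the generators $u_i$ define a filtration on $M$. Its graded module is $\gr^wM=D^r/\init_w(N)$. The $V$-filtration along $Y$ is the case $w=\one$.

Let $\Lambda\ge1$ be the bound of Lemma \ref{lem:bounds}(3) for $N$. Let $\Sigma_0$ be the fan in $\R^d$ cut out by the hyperplanes $\beta^\perp$ with $\beta\in\Z^d$ and $0<|\beta|_\infty\le2\Lambda$. It has a bounded number of cones.

\begin{proposition}\label{prop:resolution}
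A bounded computation gives a complex of free $D$-modules
\[
F:\quad F_{3d+1}\stackrel{\psi}{\longrightarrow}\cdots\stackrel{\psi}{\longrightarrow}F_1\stackrel{\psi}{\longrightarrow}F_0=D^r
\]
of bounded ranks, with entries of degree at most $\Lambda$, and a lattice polytope $P_g\subset[-\Lambda,\Lambda]^d$ for each basis element $g$, with the following properties. For the basis of $F_0$ we have $P_g=\{0\}$. Put
\[
m_g(w)=\max_{\beta\in P_g}\pair w\beta,\qquad \ord_w(D_\alpha g)=\pair w\alpha+m_g(w).
\]
Then for every $w\in\Z^d$, including $w=0$, the map $\psi$ does not increase $\ord_w$, and
\[
H_0(\gr^wF)=\gr^wM,\qquad H_i(\gr^wF)=0\quad(1\le i\le3d).
\]
\end{proposition}

\begin{proof}
We work over $D^{(h)}$ and set $h=1$ at the end. Put $Z_0=N^{(h)}$, and let $Z_j$ be the kernel of $\psi$ on $F_j$ for $j\ge1$. Suppose that $F_0,\dots,F_j$ have been constructed so that
\begin{itemize}
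\item each basis element has $\deg g\le\Lambda$ and $P_g\subset[-\deg g,\deg g]^d$;
\item $\gr^w\psi$ maps $F_{i+1}$ onto $\init_w(Z_i)$ for all $i<j$ and all $w$.
\end{itemize}
Taking initial forms preserves Hilbert functions. Hence for $1\le i\le j$ the inclusion of $\init_w(Z_i)$ in the kernel of $\gr^w\psi$ is an equality. We have exact sequences
\[
0\to\init_w(Z_i)\to F_i\to\init_w(Z_{i-1})\to0,
\]
where the last term is $F_0/\init_w(Z_0)$ for $i=0$. By Lemma \ref{lem:bounds}(3) and the long exact sequences, all the groups $\Tor^{D^{(h)}}_l(K,\init_w(Z_i))$ vanish in degrees greater than $\Lambda$. In particular $\init_w(Z_j)$ is generated in degrees at most $\Lambda$.

A term of $F_j$ of degree at most $\Lambda$, with weight $\alpha$ and basis element $g$, satisfies $\alpha+P_g\subset[-\Lambda,\Lambda]^d$. So the comparison of $\ord_w$ for two such terms depends only on the relatively open cone of $\Sigma_0$ that contains $w$. For one $w$ in each cone, find by linear algebra homogeneous elements of $Z_j$ whose initial forms are a basis of $\init_w(Z_j)$ in degrees at most $\Lambda$. Take all these elements as the images $\psi(g)$ of a basis of $F_{j+1}$.

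Let $P_g$ be the convex hull of the sets $\alpha+P_{g'}$ belonging to the terms of $\psi(g)$. Then $m_g(w)=\ord_w(\psi(g))$ for every $w$, and both conditions hold for $j+1$. Each of the $3d+1$ steps multiplies the rank by at most $(2\Lambda)^{O((d+n)^2)}$.
\end{proof}

Each $m_g$ is linear on the closed cones of $\Sigma_0$. The existence part of the next lemma is well known; see \cite[Section 5.1]{SST}.

\begin{lemma}\label{lem:b}
For $w\ne0$ there is a monic polynomial $b_w$ of least degree such that $b_w(\pair ws+j)\gr^w_jM=0$ for all $j\in\Z$. Its degree is bounded, and a bounded computation finds it. We have $b_\one=b$.
\end{lemma}

\begin{proof}
The Hilbert function of $\gr^wM$ for the Bernstein filtration is at most that of $M$. Thus $\gr^wM$ is holonomic, and its length over $\overline K$ is at most the multiplicity of $M$. This multiplicity is bounded, by Lemma \ref{lem:bounds}(1) and a count of standard monomials.

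By (\ref{eq:shift}), the map equal to $\pair ws+j$ on $\gr^w_jM$ is $D$-linear. The endomorphisms of a holonomic module form a finite dimensional space, so this map has a minimal polynomial. Its degree is at most the length. The defining condition is $b_w(\pair ws)u_i=0$ in $\gr^wM$ for all $i$. By Proposition \ref{prop:resolution} and Lemma \ref{lem:bounds}(2), this is a linear system of bounded size.
\end{proof}

\section{Truncation by polytopes}\label{sec:polytopes}

In this section we show that $F$ remains exact, in the range that we need, when it is cut by a suitable polytope in any position.

Let $\Rsc$ be the set of primitive generators of the rays of $\Sigma_0$. Their number and their entries are bounded, and $\Rsc$ contains $\one$ and $\pm e_i$. Put $\kappa=1+\Lambda\max_{\rho\in\Rsc}|\rho|_1$, so that $|m_g(\rho)|\le\kappa-1$. For $p\in\R^\Rsc$ put
\[
P(p)=\{\xi\in\R^d\mid\pair\rho\xi\le p_\rho\ \text{for all }\rho\in\Rsc\}.
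\]

\begin{lemma}\label{lem:polytope}
A bounded computation gives a bounded vector $p\in\Z^\Rsc$ and a simplicial refinement $\Sigma$ of $\Sigma_0$ with the same rays, with the following property. If $|p'-p|_\infty\le\kappa$, then $P(p')$ is a simple $d$-dimensional polytope with normal fan $\Sigma$.
\end{lemma}

\begin{proof}
The fan $\Sigma_0$ is the normal fan of the zonotope $\sum_\beta[0,\beta]$. This zonotope is $P(\zeta)$ for a bounded $\zeta\in\Z^\Rsc$. Each minimal dependent subset of $\Rsc$ gives a relation $\sum c_\rho\rho=0$ with bounded integer coefficients, and hence a linear form $c(p')=\sum c_\rho p'_\rho$. The signs of these forms determine which sets of $d$ inequalities define vertices of $P(p')$.

Choose, one coordinate at a time, a bounded $\eta\in\Z^\Rsc$ on which none of the forms vanishes. For small $\varepsilon>0$ the polytope $P(\zeta+\varepsilon\eta)$ is simple, and its normal fan $\Sigma$ refines $\Sigma_0$. Take a bounded integer $L$ greater than all the numbers $|c|_1(|\eta|_\infty+\kappa)$, and put $p=L^2\zeta+L\eta$. Then $c(p')$ and $c(\zeta+\varepsilon\eta)$ have the same sign whenever $|p'-p|_\infty\le\kappa$.
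\end{proof}

We identify a cone of $\Sigma$ with its set of rays $\tau\subset\Rsc$. Let $\epsilon_\rho$ be the unit vectors of $\Z^\Rsc$.

\begin{definition}
A vector $a\in\Z^\Rsc$ is \emph{admissible} if there are a real number $\mu\ge1$ and a point $\xi\in\R^d$ such that
\[
|a_\rho-\mu p_\rho-\pair\rho\xi|\le1\qquad(\rho\in\Rsc).
\]
For any $a\in\Z^\Rsc$, let $F(a)$ be the sum of the $D_\alpha g$ with $\ord_\rho(D_\alpha g)\le a_\rho$ for all $\rho$. It is a complex of $A_n[s]$-modules. Let $M(a)$ be the image of $F_0(a)$ in $M$.
\end{definition}

\begin{lemma}\label{lem:sequence}
Let $a$ be admissible and let $\tau$ be a cone of $\Sigma$. There is a sequence of admissible vectors starting at $a$, with steps $\epsilon_\rho$ for $\rho\notin\tau$, along which all coordinates outside $\tau$ tend to $+\infty$.
\end{lemma}

\begin{proof}
Take $\eta\in P(p)$ at which exactly the inequalities in $\tau$ are equalities. Replace $(\mu,\xi)$ by $(\mu+\nu,\xi-\nu\eta)$ and let $\nu$ grow from $0$. The number $\mu p_\rho+\pair\rho\xi$ stays constant for $\rho\in\tau$ and increases to $+\infty$ otherwise. For $\rho\notin\tau$, raise $a_\rho$ by one whenever this number equals $a_\rho+1$.
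\end{proof}

\begin{proposition}\label{prop:window}
Let $a$ be admissible.
\begin{enumerate}
\item $H_0(F(a))=M(a)$, and $H_i(F(a))=0$ for $1\le i\le2d$.
\item $b_\rho(\pair\rho s+a_\rho)M(a)\subset M(a-\epsilon_\rho)$ for every $\rho\in\Rsc$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\tau\subset\Rsc$ put $F^\tau(a)=F(a)/\sum_{\rho\in\tau}F(a-\epsilon_\rho)$. It consists of the $D_\alpha g\subset F(a)$ with $\ord_\rho=a_\rho$ for all $\rho\in\tau$. For $\rho\notin\tau$ we have an exact sequence
\begin{equation}\label{eq:step}
0\to F^\tau(a-\epsilon_\rho)\to F^\tau(a)\to F^{\tau\cup\{\rho\}}(a)\to0 .
\end{equation}
We show, by descending induction on $|\tau|$, that $H_i(F^\tau(a))=0$ for $1\le i\le2d+|\tau|$ and all admissible $a$.

Suppose that $D_\alpha g$ occurs in $F^\tau(a)$. Put $p'_\rho=(a_\rho-m_g(\rho)-\pair\rho\xi)/\mu$. Then $|p'-p|_\infty\le\kappa$, and $(\alpha-\xi)/\mu$ is a point of $P(p')$ lying on all the facets in $\tau$. By Lemma \ref{lem:polytope}, $\tau$ is a cone. So $F^\tau(a)=0$ if $\tau$ is not a cone.

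Let $\tau$ be a cone, and follow the sequence of Lemma \ref{lem:sequence}. By (\ref{eq:step}) and the induction hypothesis, each step is injective on $H_i$ for $0\le i\le2d+|\tau|$. The union of these complexes consists of all the $D_\alpha g$ with $\ord_\rho=a_\rho$ for $\rho\in\tau$.

Put $w=\sum_{\rho\in\tau}\rho$. Since the $m_g$ are linear on $\tau$, we have $\ord_w=\sum_{\rho\in\tau}\ord_\rho$ on each $D_\alpha g$. Thus a term of $\psi$ preserves $\ord_w$ exactly when it preserves every $\ord_\rho$ with $\rho\in\tau$. Hence the union is a direct summand of $\gr^wF$, and we obtain injections
\[
H_i(F^\tau(a))\longrightarrow H_i(\gr^wF)\qquad(0\le i\le2d+|\tau|).
\]
As $|\tau|\le d$, Proposition \ref{prop:resolution} completes the induction.

For $\tau=\emptyset$ these injections give (1). For $\tau=\{\rho\}$ and $i=0$ they embed $M(a)/M(a-\epsilon_\rho)$ in $\gr^\rho_{a_\rho}M$, which gives (2).
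\end{proof}

\section{Restriction as a cellular complex}\label{sec:restriction}

We first describe the Koszul complex of $t_1,\dots,t_d$ by commuting variables that also record the $\partial_i$. Below, $J$ runs over the subsets of $\{1,\dots,d\}$, identified with $(\Z/2)^d$, and $e_J=\sum_{i\in J}e_i$. For a $D$-module $G$ put $G^\sharp=\bigoplus_JG\omega_J$ and define
\[
y_i(v\omega_J)=\begin{cases}t_iv\,\omega_{J\setminus\{i\}}&(i\in J),\\ \partial_iv\,\omega_{J\cup\{i\}}&(i\notin J).\end{cases}
\]
This makes $G^\sharp$ a $(\Z/2)^d$-graded module over $A_n[y]$. On $G\omega_J$ the vector $y^2=(y_1^2,\dots,y_d^2)$ acts as $s+e_J$.

For any $(\Z/2)^d$-graded $A_n[y]$-module $W=\bigoplus W_J$, let $\Kos(W)$ be the complex that has $W_J$ in homological degree $|J|$ and differential $\sum_{i\in J}\pm y_i$, with the Koszul signs. It is a direct summand of the ordinary Koszul complex of $y$ on $W$, namely the part of degree zero in $(\Z/2)^d$. In particular each $y_i^2$ acts on it null-homotopically. The complex $\Kos(M^\sharp)$ is the Koszul complex of $t$ on $M$, so
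\[
H_i(\Kos(M^\sharp))=H^{-i}(M_Y^\bullet).
\]

For $\gamma\in\Z^d$ let $a+\gamma$ be the vector $(a_\rho+\pair\rho\gamma)_\rho$. It is admissible if $a$ is. Then $M^\sharp(a)=\bigoplus_JM(a+e_J)\omega_J$ is an $A_n[y]$-submodule of $M^\sharp$, and $F^\sharp(a)$ is defined in the same way. For admissible $a$, Proposition \ref{prop:window}(2) becomes
\begin{equation}\label{eq:b}
b_\rho(\pair\rho{y^2}+a_\rho)\,M^\sharp(a)\subset M^\sharp(a-\epsilon_\rho).
\end{equation}

The $A_n[y]$-module $\bigoplus_JD_{\alpha+e_J}\omega_J$ is free of rank one, with generator
\[
q_\alpha=\prod_{\alpha_i\ge0}\partial_i^{\alpha_i}\prod_{\alpha_i<0}t_i^{-\alpha_i-1}\ \omega_{\{i\mid\alpha_i<0\}} .
\]
Right multiplication by $D$ is given on these generators by
\begin{equation}\label{eq:q}
q_\alpha\partial_i=\begin{cases}q_{\alpha+e_i}&(\alpha_i\ge0),\\ y_iq_{\alpha+e_i}&(\alpha_i=-1),\\ (y_i^2+\alpha_i+1)q_{\alpha+e_i}&(\alpha_i\le-2),\end{cases}
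\qquad
q_\alpha t_i=\begin{cases}(y_i^2+\alpha_i)q_{\alpha-e_i}&(\alpha_i\ge1),\\ y_iq_{\alpha-e_i}&(\alpha_i=0),\\ q_{\alpha-e_i}&(\alpha_i\le-1).\end{cases}
\end{equation}
Both assertions are checked one variable at a time from (\ref{eq:shift}). Thus $F^\sharp(a)$ is a complex of free $A_n[y]$-modules, with basis the $q_\alpha g$ such that $D_\alpha g\subset F(a)$. Its entries have bounded degree, however large $\alpha$ is.

For $\xi\in\R^d$ define an admissible vector and a submodule of $M^\sharp$ by
\[
a(\xi)_\rho=p_\rho+\lfloor\pair\rho\xi\rfloor,\qquad W(\xi)=M^\sharp(a(\xi)).
\]
We have $D_\alpha g\subset F(a(\xi))$ if and only if $\xi$ belongs to
\begin{equation}\label{eq:X}
X_{\alpha,g}=\alpha-P(p-m_g),\qquad\text{where } m_g=(m_g(\rho))_{\rho\in\Rsc}.
\end{equation}
For a given $\xi$ this happens for boundedly many pairs $(\alpha,g)$. By Proposition \ref{prop:window}(1), the map $F_1^\sharp(a(\xi))\to F_0^\sharp(a(\xi))$ is therefore a bounded presentation of $W(\xi)$.

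Put $\nn=(y_1,\dots,y_d)$. For an integer $c>d$, consider the quotient complex
\[
T(W)=\bigoplus_JW_J/(\nn^{c-|J|}W)_J
\]
of $\Kos(W)$. It is right exact in $W$. The proof of the next lemma follows Serre \cite[Chapter IV]{Serre}.

\begin{lemma}\label{lem:Serre}
There is a bounded $c$ such that $\Kos(W(\xi))\to T(W(\xi))$ is a quasi-isomorphism for every $\xi$.
\end{lemma}

\begin{proof}
Write $W=W(\xi)$. Let $L^c$ be the subcomplex $\bigoplus_j\nn^{c-j}W\otimes\bigwedge^jK^d$ of the ordinary Koszul complex. It suffices to show that $L^c$ is acyclic.

The homology of $L^c/L^{c+1}$ is the part of degree $c$ of $\Tor^{A_n[y]}(A_n,\gr_\nn W)$. Lemma \ref{lem:bounds}(3), with weight $-1$ on the $y_i$ and zero on $A_n$, shows that it vanishes for all $c$ above a bounded number. For such $c$, every inclusion $L^{c'}\subset L^c$ is a quasi-isomorphism.

By the Artin--Rees lemma for the central ideal $\nn$, the cycles of $L^{c'}$ lie in $\nn$ times the cycles of $L^c$ when $c'$ is large. The usual homotopy for $y_i$ preserves $L^c$, so $\nn$ annihilates its homology. Hence this homology is zero.
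\end{proof}

Fix this $c$ and write $T(\xi)=T(W(\xi))$. Its terms are $A_n$-modules with bounded presentations.

The hyperplanes $\pair\rho\xi=l$, for $\rho\in\Rsc$ and $l\in\Z$, cut $\R^d$ into relatively open polytopes, which we call \emph{fine cells}. The vector $a(\xi)$ is constant on each of them. Those hyperplanes for which $b_\rho(l+p_\rho)=0$ are called \emph{walls}. By Lemma \ref{lem:b}, the number of walls is bounded. Define
\[
\type(\xi)_\rho=\#\{l\in\Z\mid b_\rho(l)=0,\ l\le a(\xi)_\rho\},
\]
and compare types coordinatewise. Let the subscript ``loc'' denote the inversion of all $f(y^2)$ with $f\in K[s]$ and $f(0)\neq0$. Note that $T(W)=T(W_{\rm loc})$.

\begin{lemma}\label{lem:constant}
If $\type(\xi)\le\type(\xi')$, then $W(\xi)_{\rm loc}\subset W(\xi')_{\rm loc}$ inside $M^\sharp_{\rm loc}$. So there are canonical maps $T(\xi)\to T(\xi')$, compatible with composition, and they are isomorphisms when the types agree.
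\end{lemma}

\begin{proof}
Let the fine cell $\sigma'$ be a face of $\sigma$. Then $a(\sigma')-a(\sigma)\in\{0,1\}^\Rsc$, so $W(\sigma)\subset W(\sigma')$. All integer vectors between $a(\sigma)$ and $a(\sigma')$ are admissible, as one sees with $\mu=1$ and a point of $\sigma'$. If the two types agree, then $b_\rho(a(\sigma')_\rho)\ne0$ for each $\rho$ at which the vectors differ. In that case (\ref{eq:b}) gives $W(\sigma)_{\rm loc}=W(\sigma')_{\rm loc}$.

Now join $\xi$ to $\xi'$ by a polygonal path along which every $\pair\rho\cdot$ is monotone, for example a segment. The type does not decrease along it. Of two consecutive fine cells on the path, one is a face of the other. When we pass to a face, $W$ can only grow. When we leave a face, the type cannot increase, so it stays the same and $W_{\rm loc}$ is unchanged.
\end{proof}

\begin{lemma}\label{lem:holonomic}
The terms of $T(\xi)$ are holonomic $A_n$-modules.
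\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:sequence} with $\tau=\emptyset$. By (\ref{eq:b}), the modules $M^\sharp(a)_{\rm loc}$ become constant once each $a_\rho$ exceeds the integral roots of $b_\rho$. Their union is $M^\sharp_{\rm loc}$, which is therefore finitely generated over $A_n[y]_{\rm loc}$. By the Artin--Rees lemma, $W(\xi)/\nn^cW(\xi)$ is a subquotient of $M^\sharp/\nn^{c'}M^\sharp$ for some $c'$. The latter is a finite extension of quotients of
\[
M^\sharp/\nn M^\sharp=\bigoplus_JM\Big/\Big(\sum_{i\in J}\partial_iM+\sum_{i\notin J}t_iM\Big),
\]
and this module is holonomic by Bernstein's theorem \cite[Chapter 1, \S6]{Bjork}.
\end{proof}

Consider the simplex
\[
\Delta=\{\xi\in\R^d\mid\xi_i\ge-|p|_\infty-\kappa\ \ (1\le i\le d),\quad\pair\one\xi\le k-p_\one\}.
\]
It is a union of fine cells. The walls cut $\Delta$ and its faces into a bounded number of relatively open polytopes, the \emph{coarse cells}. The type is constant on a coarse cell $\sigma$ and is at least as large on its faces. By Lemma \ref{lem:constant} we have a well defined complex $T(\sigma)$, with a map to $T(\sigma')$ for each face $\sigma'$. Orient the cells, and let $C$ be the total complex of cellular chains with these coefficients:
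\begin{equation}\label{eq:C}
C_j=\bigoplus_{\dim\sigma+|J|=j}T(\sigma)_J\qquad(0\le j\le2d).
\end{equation}

\begin{theorem}\label{th:complex}
The restriction $M_Y^\bullet$ is quasi-isomorphic to $C$, with $C_j$ placed in cohomological degree $-j$. Each $C_j$ is a holonomic $A_n$-module with a presentation whose size and degree are at most $(r+\delta+1)^{2^{O(d+n)}}$, independently of $k$.
\end{theorem}

\begin{proof}
Only the first assertion remains to be proved. For complexes $G(\sigma)$ attached to the fine cells of $\Delta$, with compatible maps to faces, let $\mathcal C(G)$ be the total complex of cellular chains. Put $\overline F=F/\sum t_iF$. It has the $A_n$-basis $\partial^\alpha g$ with $\alpha\in\N^d$. Let $\overline F(a)$ be the image of $F(a)$. We have a commutative diagram
\[
\begin{array}{ccccc}
\mathcal C(\Kos(W(\cdot)))&\longleftarrow&\mathcal C(\Kos(F^\sharp(a(\cdot))))&\longrightarrow&\mathcal C(\overline F(a(\cdot)))\\
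\downarrow&&\downarrow&&\downarrow\\
\Kos(M^\sharp)&\longleftarrow&\Kos(F^\sharp)&\longrightarrow&\overline F,
\end{array}
\]
in which the vertical maps are the sums of the inclusions at the vertices.

The maps pointing left are surjective. By Propositions \ref{prop:resolution} and \ref{prop:window}(1), their kernels have no homology in degrees at most $2d$. So they are bijective on $H_i$ for $i\le2d$. The maps pointing right are quasi-isomorphisms, because $\Kos(A_n[y]q_\alpha)$ is the part of weight $\alpha$ of the Koszul resolution of $D/\sum t_iD$.

Consider the right vertical map. By (\ref{eq:X}), the complex $\mathcal C(\overline F_j(a(\cdot)))$ is the direct sum, over the basis elements $\partial^\alpha g$, of the cellular chain complexes of $X_{\alpha,g}\cap\Delta$ with coefficients in $A_n$. For $\alpha\in\N^d$, the polytope $X_{\alpha,g}$ satisfies the first $d$ inequalities of $\Delta$. By Lemma \ref{lem:polytope}, the minimum of $\pair\one\cdot$ on it is $\ord_\one(D_\alpha g)-p_\one$. So $X_{\alpha,g}\cap\Delta$ is a nonempty convex polytope if $\ord_\one(D_\alpha g)\le k$, and is empty otherwise. Hence the right vertical map is a quasi-isomorphism onto the subcomplex $V_k\overline F$ defined by $\ord_\one\le k$.

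The next step is the truncation argument of \cite[Section 5]{OT}. In degrees at most $3d$, the homology of $V_j\overline F/V_{j-1}\overline F$ is that of the Koszul complex $\bigoplus_J\gr^\one_{j+|J|}M\,\omega_J$. This complex is annihilated by $b(\pair\one{y^2}+j)$, so its homology is annihilated by $b(j)$ and vanishes for $j>k$. Therefore $V_k\overline F\to\overline F$ is bijective on $H_i$ for $i\le3d-1$, in particular for $i\le 2d$.

It follows that the left vertical map is bijective on $H_i$ for $i\le2d$. Its source and target vanish in higher degrees, so it is a quasi-isomorphism. By Lemma \ref{lem:Serre}, so is $\mathcal C(\Kos(W(\cdot)))\to\mathcal C(T(\cdot))$.

Finally, $T$ is constant on each coarse cell, so subdivision defines a chain map $C\to\mathcal C(T(\cdot))$. Filter both sides by the coarse skeleta. On the graded piece belonging to $\sigma$, the map is $T(\sigma)$ tensored with the inclusion of the fundamental cycle in the fine chain complex of $(\overline\sigma,\partial\sigma)$. This is a quasi-isomorphism, and the theorem follows.
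\end{proof}

\begin{remark}\label{rem:generators}
The classes of the generators can be located in $C$. Let $-\xi_0$ be a vertex of $P(p)$ on the facet with normal $\one$. Then $\xi_0$ is a fine vertex of $\Delta$, and $u_i\omega_\emptyset\in W(\xi_0)$. This $0$-chain represents the class of $u_i$ in $H^0(M_Y^\bullet)$. Let $\sigma$ be the coarse cell containing $\xi_0$, and let $\xi_1$ be a vertex of $\sigma$. The element $u_i\omega_\emptyset$ belongs to $W(\xi)_{\rm loc}$ for all $\xi$ in the connected set $\overline\sigma$. So its image in $T(\xi_1)_\emptyset\subset C_0$ represents the same class.
\end{remark}

\section{Computation of the cohomology groups}\label{sec:algorithm}

It remains to compute the differential of $C$ and its homology. We first pass to a commutative coefficient ring. For a symmetric integer matrix $S$ put
\[
\lambda_i=\partial_{x_i}-\sum_jS_{ij}x_j,\qquad z_i=-x_i,\qquad R=K[\lambda_1,\dots,\lambda_n].
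\]
The $\lambda_i$ commute and $[z_i,\lambda_j]=\delta_{ij}$. So $A_n=R\langle z\rangle$, with $z_i$ playing the role of $\partial/\partial\lambda_i$.

We call $\lambda$ \emph{transversal} to a holonomic $A_n$-module $H$ if its graded module $\gr H$ for the Bernstein filtration is finite over $R$. This depends only on the support of $\gr H$, and it passes to subquotients. In that case $H$ is a finitely generated $R$-module with a connection. It is therefore projective over $R$, and its rank is its multiplicity. For $n=0$ we simply have $R=K$.

\begin{lemma}\label{lem:transversal}
Let $H=A_n^\mu/I$ be a bounded presentation of a holonomic module, with generators $v_1,\dots,v_\mu$. A bounded computation finds a transversal $\lambda$. There is a bounded $m$ such that, for any transversal $\lambda$, the elements $z^\beta v_i$ with $|\beta|\le m$ generate $H$ over $R$. A bounded computation gives a bounded $R$-presentation on these generators, and matrices of bounded degree for the action of the $z_j$ on them.
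\end{lemma}

\begin{proof}
Assume $n\ge1$. The projectivized support of $\gr H$ has dimension at most $n-1$. The Lagrangian subspaces that contain a given line have codimension $n$ among all Lagrangian subspaces. So a general symmetric $S$ over $\overline K$ is transversal.

By Lemma \ref{lem:bounds}(1), transversality is equivalent to the vanishing of $\gr H/(\lambda)\gr H$ in one bounded degree. This says that a matrix of bounded size, with entries of degree at most one in $S$, has full rank. A nonzero maximal minor has bounded degree, so a search through a bounded grid finds $S$.

Use a monomial order that refines the degree in $z$. Since $H$ is finite over $R$, some $z_j^lv_i$ is a leading monomial of $I$ for each $i$ and $j$. By Lemma \ref{lem:bounds}(1) we may take $l$ bounded. This gives $m$. The $R$-relations among the $z^\beta v_i$ with $|\beta|\le m$ are generated by those multiples $z^\gamma f$ of the Gr\"obner basis elements $f$ that have degree at most $m$ in $z$. They have bounded degree, so Lemma \ref{lem:bounds}(2) finds them by linear algebra. The same argument for $m+1$, followed by Lemma \ref{lem:bounds}(2) over $R$, gives the action of the $z_j$.
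\end{proof}

Choose $\lambda$ transversal to $\bigoplus_jC_j$. By Lemma \ref{lem:constant}, it is transversal to $T(\xi)$ for every $\xi\in\Delta$. We use the $A_n$-generators $y^\nu q_\alpha g$ of $T(\xi)$ that come from $F_0^\sharp(a(\xi))$, and the corresponding $R$-generators with one value of $m$ for all $\xi$.

By a \emph{factorial} we mean a product $U(l-1)\cdots U(1)U(0)$, where $l\le Bk$ and $U(j)$ is a square matrix over $R[j]$ of bounded size and degree. We recall the standard ways to evaluate it \cite{CC,BCS,BGS}. Put $l'=\lfloor\sqrt l\rfloor$. Form the polynomial matrix $U(j+l'-1)\cdots U(j)$ by a product tree, evaluate it at the multiples of $l'$ by a remainder tree, and multiply the values and the $O(\sqrt l)$ remaining factors. This takes $B\sqrt k(\log k)^{O(1)}$ ring operations in $R$, with no division or test. So it is a \emph{straight-line program}, that is, a list of additions and multiplications that starts from $\lambda_1,\dots,\lambda_n$ and constants in $K$. For $n\ge1$, a balanced product tree gives the expanded product in $Bk^n(\log k)^{O(1)}$ operations.

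Scalar factorials also locate integral roots. Let $f\in K[j]$ be nonzero of bounded degree. The product of its values on an interval of integers tells whether it has a root there. So bisection finds its roots in $[-Bk,Bk]\cap\Z$ with $B\log k$ factorials. In particular we can find all the walls that meet $\Delta$.

\begin{proposition}\label{prop:transport}
Let $\xi,\xi'\in\Delta$ be rational points of bit length at most $B\log k$, with $\type(\xi)\le\type(\xi')$. Then $T(\xi)\to T(\xi')$ is represented on the $R$-generators by a constant times a product of boundedly many factorials and matrices of bounded size and degree. This expression is found with $B\log k$ scalar factorials and $B(\log k)^{O(1)}$ further operations.
\end{proposition}

\begin{proof}
The vector $\xi'-\xi$ lies in a closed chamber of the arrangement $\{\rho^\perp\}_{\rho\in\Rsc}$. By Carath\'eodory's theorem it is $\sum_{i=1}^d\nu_i\gamma_i$, where $\nu_i\ge0$ and the $\gamma_i$ are bounded integer vectors on extreme rays of that chamber. The chamber lies in an orthant, so $\nu_i\le Bk$. Along the path with successive edges $\nu_i\gamma_i$, every $\pair\rho\cdot$ is monotone. Hence the path stays in $\Delta$, and the type does not decrease along it.

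Divide an edge with direction $\gamma$ into steps from $\eta+j\gamma$ to $\eta+(j+1)\gamma$, and one shorter step. Each step consists of boundedly many moves $\sigma\to\sigma'$ between incident fine cells. The moves in the $j$-th full step are the translates by $j\gamma$ of those in the step $j=0$.

If $\sigma'$ is a face of $\sigma$, the generators of $T(\sigma)$ are among those of $T(\sigma')$, and the move has a matrix of zeros and ones. Otherwise the generators $v'$ of $T(\sigma')$ are among those of $T(\sigma)$, and the move is the inverse of an isomorphism, as in the proof of Lemma \ref{lem:constant}. For each $R$-generator $v$ of $T(\sigma)$ we must then solve
\begin{equation}\label{eq:move}
v=\sum_{v'}U_{v'v}\,v'+\sum_iQ_if_i,\qquad U_{v'v}\in R,\quad Q_i\in A_n,
\end{equation}
in the free $A_n$-module that presents $T(\sigma)$. Here the $f_i$ are the defining relations, and each $J$ is treated separately. By Lemma \ref{lem:transversal} and Lemma \ref{lem:bounds}(2), used first over $R$ and then over $A_n$, there is a solution of bounded degree. So (\ref{eq:move}) is a solvable linear system over $K$ of bounded size. Any solution gives a matrix for the move. In particular, each single step is a bounded computation.

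We now let $j$ vary. The coordinates of points of $\Delta$ are at least $-B$. So, apart from boundedly many $j$ at the ends of the edge, all the $q_\alpha g$ that occur in the $j$-th step have $\alpha_i>\Lambda$ for every $i$ with $\gamma_i\ne0$. For these $i$ only the first cases of (\ref{eq:q}) are used, while the other coordinates $\alpha_i$ do not depend on $j$. Identify the bases for different $j$ by translating $\alpha$. Then the coefficients of the system (\ref{eq:move}) are the values of fixed polynomials in $j$ of bounded degree.

Suppose that this system has no solution over $K(j)$. Then some nonzero minor of its augmented matrix vanishes at all the $j$ under consideration. So there are only boundedly many steps, and we treat them one by one.

Otherwise, Cramer's rule gives a solution with a denominator in $K[j]$. Multiplying the moves, we get a matrix $U(j)/f(j)$ of bounded size and degree, with $0\ne f\in K[j]$. It represents the $j$-th step whenever $f(j)\neq0$. Find the integral roots of $f$ in the range and treat those steps one by one. Each of the boundedly many remaining intervals contributes a factorial of $U$ divided by a nonzero factorial of $f$.
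\end{proof}

Applying this to the barycenters of the coarse cells, we obtain matrices over $R$ for the differential of $C$. They have bounded size and degree at most $Bk$. The next lemma lets us take homology without expanding them. Wronskians are used in the same way in \cite{GK}.

\begin{lemma}\label{lem:split}
Let $\Phi$ be a $\mu\times\mu'$ matrix over $R$ whose cokernel is projective, and let $\varrho$ be its rank at $\lambda=0$. With a number of ring operations polynomial in $\mu+\mu'$, one finds elements $f_l\in R$ and matrices $G_l$, for $0\le l\le\varrho(\mu+\mu')$, such that
\[
\Phi G_l\Phi=f_l\Phi,\qquad\sum_lRf_l=R .
\]
Their degrees are at most $\varrho\deg\Phi$. The columns of the matrices $f_lI-G_l\Phi$ generate $\ker\Phi$.
\end{lemma}

\begin{proof}
Let $V_l$ be the matrix $((d/d\theta)^i\theta^j|_{\theta=l})$ with $0\le i<\varrho$ and $0\le j<\mu$. Let $V'_l$ be the transpose of the same matrix for $\mu'$. Put
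\[
f_l=\det(V_l\Phi V'_l),\qquad G_l=V'_l\adj(V_l\Phi V'_l)V_l ,
\]
computed by a division-free determinant algorithm. If $\varrho=0$, take $f_0=1$ and $G_0=0$.

At every point of $\overline K^n$ the matrix $\Phi$ has rank $\varrho$, so it factors there as $\Phi'\Phi''$ through $\overline K^\varrho$. The identity $\Phi G_l\Phi=f_l\Phi$ follows at that point, and $f_l=\det(V_l\Phi')\det(\Phi''V'_l)$. The two factors are values at $l$ of Wronskians of linearly independent polynomials. These Wronskians are nonzero, of degrees at most $\varrho\mu$ and $\varrho\mu'$. So some $f_l$ is nonzero at the point, and the $f_l$ generate the unit ideal. Finally, $\Phi v=0$ implies $f_lv=(f_lI-G_l\Phi)v$.
\end{proof}

Write $C_i$ as the cokernel of a matrix $E_i$ over $R$. Let $\phi_i$ lift $C_i\to C_{i-1}$, and let $\nabla_j=\partial/\partial\lambda_j+\Gamma_j$ lift the action of $z_j$ on $C_i$. Every quotient $A_n$-module of a term of $C$ is projective over $R$. So Lemma \ref{lem:split} applies to the block matrix $(\phi_i\mid E_{i-1})$. Projecting its kernel to the first block, we get a matrix $Z$ whose columns $Z_\nu$ generate the preimage of the cycles of $C_i$. For $i=0$ we take $Z=I$.

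The lemma also applies to $\Psi=(Z\mid\phi_{i+1}\mid E_i)$, whose cokernel is $C_i$ modulo its cycles. Let $f_l$ and $G_l$ be the result, and let $\pi$ be the projection to the first block.

\begin{lemma}\label{lem:presentation}
The $A_n$-module $H_i(C)$ is presented by generators $h_\nu$, one for each column of $Z$, and the following relations, where a column vector is read as a combination of the $h_\nu$:
\[
\text{the columns of }\ \pi(f_lI-G_l\Psi),\qquad\text{and}\qquad f_lz_jh_\nu-\pi G_l\nabla_jZ_\nu .
\]
\end{lemma}

\begin{proof}
The first family generates $\pi(\ker\Psi)$, so it presents $H_i(C)$ over $R$. The cycles are stable under $z_j$, so $\nabla_jZ_\nu$ lies in the image of $\Psi$. Hence $f_l\nabla_jZ_\nu=\Psi G_l\nabla_jZ_\nu$, and the second family also holds in $H_i(C)$.

Let $H'$ be the $A_n$-module defined by both families. The $f_l$ generate the unit ideal, so $\sum Rh_\nu\subset H'$ is stable under the $z_j$ and equals $H'$. The first family now shows that the surjection $H'\to H_i(C)$ is injective.
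\end{proof}

We collect the steps.

\begin{algorithm}\label{alg:main}
(The cohomology groups of the restriction of a holonomic module)

\noindent
Input: the relations of $M$, and the integer $k$.\\
Output: presentations and multiplicities of $H^{-i}(M_Y^\bullet)$ for $0\le i\le d$, and the classes of $u_1,\dots,u_r$ in $H^0(M_Y^\bullet)$.
\begin{enumerate}
\item Compute $F$, $p$ and the $b_\rho$ by Proposition \ref{prop:resolution} and Lemmas \ref{lem:polytope} and \ref{lem:b}.
\item Find the walls that meet $\Delta$, the coarse cells and their barycenters.
\item Write down $T(\xi)$ at each barycenter by (\ref{eq:q}). Choose $\lambda$ and pass to $R$-presentations by Lemma \ref{lem:transversal}.
\item Compute the differential of $C$ and the classes of the $u_i$ by Proposition \ref{prop:transport} and Remark \ref{rem:generators}.
\item Compute the presentations of Lemma \ref{lem:presentation}. The multiplicity of $H_i(C)$ is $\dim_KH_i(C/(\lambda)C)$.
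\end{enumerate}
\end{algorithm}

Step 1 includes the computation of $b$ and does not use $k$. As in \cite{OT}, one may therefore choose $k$ after this step.

\begin{theorem}\label{th:cost}
Algorithm \ref{alg:main} is correct for every holonomic $M$. The presentations have at most $B$ generators and relations. The relations have degree at most one in $z$, with coefficients in $K[\lambda]$ of degree at most $Bk$.
\begin{enumerate}
\item
The algorithm takes $B\sqrt k\,(\log k)^{O(1)}$ operations. Here the coefficients are elements of $K$ if $n=0$, and are given by a straight-line program if $n\ge1$.
\item
For $n\ge1$, it gives the coefficients in expanded form in $Bk^n(\log k)^{O(1)}$ operations.
\item
For $n=0$ and $K=\Q$, with input coefficients of bit length at most $\ell$, it can be carried out in $Bk\,(\ell+\log k)^{O(1)}$ bit operations.
\end{enumerate}
\end{theorem}

\begin{proof}
Correctness follows from Theorem \ref{th:complex} and Lemma \ref{lem:presentation}. The formula for the multiplicity holds because the terms, boundaries and homology of $C$ are all projective over $R$. The bounds on the output follow from Proposition \ref{prop:transport} and Lemma \ref{lem:split}.

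Steps 1--4 use $B\log k$ factorials and $B(\log k)^{O(1)}$ other operations in $K$ or in $R$. Step 5 uses boundedly many ring operations, partial derivatives and evaluations at $\lambda=0$, followed by linear algebra over $K$ of bounded size. Differentiating a straight-line program with respect to one variable multiplies its length by a constant. Evaluating it costs its length. This proves (1). For (2), expand the factorials by product trees, and use fast multiplication of polynomials of degree at most $Bk$ in $n$ variables.

For (3), the matrices $U(j)$ and the presentations of the $T(\xi)$ are obtained by $O(d)$ rounds of linear algebra of bounded size, from the input and from integers of $B\log k$ bits. So their coefficients have $B(\ell+\log k)$ bits. After clearing denominators, a product tree with fast integer multiplication evaluates each factorial within the stated bound. The rest consists of boundedly many products and determinants of bounded size, with entries of $Bk(\ell+\log k)$ bits.
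\end{proof}

\section{Tensor product, localization, and local cohomology}

The known reductions of other functors to the restriction involve no integral roots, so they combine directly with our results. In this section $M$ and $M'$ are holonomic $A_n$-modules with at most $r$ generators. The number $\delta$ bounds the degrees of their relations and of the polynomials $f,f_1,\dots,f_d\in K[x]$.

\begin{corollary}\label{cor:functors}
Each of the following is a cohomology group of the restriction of an auxiliary holonomic module, for which a bounded computation gives a bounded presentation:
\[
\Tor_i^{K[x]}(M,M'),\quad M[f^{-1}],\quad H^i_{(f_1,\dots,f_d)}(M),\quad H^i_{\rm dR}(M),\quad\Ext^i_{A_n}(M,M').
\]
Theorems \ref{th:complex} and \ref{th:cost} therefore apply to them, with $k\ge2$ an upper bound for the integral roots of the $b$-function of the auxiliary module. In the last two cases the restriction is to a point.
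\end{corollary}

\begin{proof}
For $\Tor$, restrict the exterior product to the diagonal \cite[Section 6]{OT}. For local cohomology, restrict the direct image of $M$ under the graph embedding to $t=0$ \cite[Proposition 7.2]{OT}. This direct image is defined by the $t_j-f_j$ and by the relations of $M$, with $\partial_{x_i}$ replaced by $\partial_{x_i}+\sum_j(\partial f_j/\partial x_i)\partial_{t_j}$.

By \cite{OTW}, $M[f^{-1}]$ is the cokernel of $\partial_v$ on the holonomic module defined by $1-vf$ and by the relations of $M$, with $\partial_{x_i}$ replaced by $\partial_{x_i}-v^2(\partial f/\partial x_i)\partial_v$. A Fourier transform turns this into a restriction, and it does the same for de Rham cohomology.

Finally, $\Ext^i_{A_n}(M,M')\simeq\Tor^{A_n}_{n-i}(\Ext^n_{A_n}(M,A_n),M')$. After a linear change of the generators of $A_{2n}$, this is a restriction of an exterior product to the origin \cite{TW}. A bounded presentation of $\Ext^n_{A_n}(M,A_n)$ is obtained from Proposition \ref{prop:resolution}, with all variables in the role of $t$, and Lemma \ref{lem:bounds}(2).
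\end{proof}

In particular, taking $M'=K[x]$ gives the dimension of the space of polynomial solutions of any holonomic system in $B\sqrt k(\log k)^{O(1)}$ operations.

\section{Sharpness}

For $n=0$, Algorithm \ref{alg:main} consists of $B\log k$ factorials and $B(\log k)^{O(1)}$ other operations. There is a reduction in the other direction.

\begin{proposition}\label{prop:converse}
Let $U$ be a $\mu\times\mu$ matrix over $K[j]$. Let $M$ be the $A_1$-module generated by the entries of three column vectors $u,v,w$ of length $\mu$, with the relations
\[
\partial u=U(s)u,\qquad\partial v=v,\qquad(s-k)w=u-v .
\]
Then $M$ is holonomic, and its $b$-function divides $\theta(\theta-k)$. In $M/tM$ the entries of $u$ are linearly independent, and $v=U(k-1)\cdots U(0)u$.

Consequently, for inputs of fixed size and degree, the problem solved by Algorithm \ref{alg:main} for $n=0$ and the evaluation of matrix factorials have the same optimal exponent in $k$. The exponent of $k$ in Theorem \ref{th:cost}(3) cannot be lowered.
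\end{proposition}

\begin{proof}
The initial forms of the relations are $\partial u$, $\partial v$ and $(s-k)w-u+v$. They show that $s(s-k)$ annihilates the generators of $\gr^\one M$. They are linearly independent over $A_1$, so the $3\mu$ relations are independent too. Hence $M$ is a torsion $A_1$-module, and so it is holonomic.

Write $u_j,v_j,w_j$ for the classes of $\partial^ju,\partial^jv,\partial^jw$. By (\ref{eq:shift}), the space $M/tM$ is defined by
\[
u_{j+1}=U(j)u_j,\qquad v_{j+1}=v_j,\qquad(j-k)w_j=u_j-v_j\qquad(j\ge0).
\]
So the entries of $u_0$ and $w_k$ form a basis, and $v_0=u_k$. The factorial is thus recovered from the classes of $u$ and $v$ by linear algebra. For $U(j)=j+1$ it is $k!$, which has on the order of $k\log k$ bits.
\end{proof}

\begin{example}\label{ex:spec}
Holonomicity cannot be weakened to specializability. For $d\ge2$, the module $M=A_d/A_d(s_1+\dots+s_d-k)$ has the $b$-function $\theta-k$ at the origin. The space $H^0(M^\bullet_{\{0\}})$ has the basis $\{\partial^\alpha\mid|\alpha|=k\}$, so its dimension is $\binom{k+d-1}{d-1}$. No complex of size independent of $k$ can compute it.
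\end{example}

\begin{example}
For $n\ge1$, the degrees in the output of Algorithm \ref{alg:main} cannot all be made independent of $k$. Take $d=n=1$, and let $M$ have the generators $u,v,w$ and the relations
\[
(\partial_t-x)u=(\partial_x-t)u=0,\qquad(\partial_t-1)v=(x\partial_x-k)v=0,
\]
\[
(s-k)w=u-v,\qquad(x\partial_x-k)w=u .
\]
The modules $Du$, $Dv$ and $M/(Du+Dv)$ are holonomic, so $M$ is. As in the last proof, $\partial_xu=0$ and $v=x^ku$ hold in $M/tM$. The class of $u$ is nonzero, because the system has the formal solution
\[
u=e^{tx},\qquad v=x^ke^t,\qquad w=\frac{t^kx^k\log x}{k!}+\sum_{j\ne k}\frac{t^j(x^j-x^k)}{j!\,(j-k)} .
\]
Hence the annihilator in $K[\partial_x]$ of the class of $v$ is generated by $\partial_x^{k+1}$. If $M/tM$ had a bounded presentation in which $v$ had bounded degree, Lemma \ref{lem:bounds} would bound $k$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AL} M. Aschenbrenner, A. Leykin, Degree bounds for Gr\"obner bases in algebras of solvable type. J. Pure Appl. Algebra 213 (2009); arXiv:0710.4945.
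\bibitem{ACG} A. Assi, F. J. Castro-Jim\'enez, M. Granger, The Gr\"obner fan of an $A_n$-module. J. Pure Appl. Algebra 150 (2000).
\bibitem{Bjork} J.-E. Bj\"ork, Rings of Differential Operators. North-Holland, 1979.
\bibitem{BCS} A. Bostan, T. Cluzeau, B. Salvy, Fast algorithms for polynomial solutions of linear differential equations. Proc. ISSAC 2005, 45--52.
\bibitem{BGS} A. Bostan, P. Gaudry, \'E. Schost, Linear recurrences with polynomial coefficients and application to integer factorization and Cartier--Manin operator. SIAM J. Comput. 36 (2007).
\bibitem{BCL} H. Brochet, F. Chyzak, P. Lairez, Faster multivariate integration in D-modules. arXiv:2504.12724.
\bibitem{CG} F. J. Castro-Jim\'enez, M. Granger, A flatness property for filtered D-modules. arXiv:math/0505465.
\bibitem{CC} D. V. Chudnovsky, G. V. Chudnovsky, Approximations and complex multiplication according to Ramanujan. In: Ramanujan Revisited, Academic Press, 1988.
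\bibitem{DY} D. Davis, R. Yang, Multivariate V-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements. arXiv:2605.25314.
\bibitem{GK} V. Guruswami, S. Kopparty, Explicit subspace designs. Combinatorica 36 (2016).
\bibitem{HHL} A. Hanlon, J. Hicks, O. Lazarev, Resolutions of toric subvarieties by line bundles and applications. Forum Math. Pi 12 (2024).
\bibitem{LS} F. Loeser, C. Sabbah, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes. Comment. Math. Helv. 66 (1991).
\bibitem{Mochizuki} T. Mochizuki, Algebraic integrable connections with bounded irregularity. arXiv:2603.02750.
\bibitem{NT} H. Nakayama, N. Takayama, Comprehensive restriction algorithm for hypergeometric systems. arXiv:2510.05104.
\bibitem{Oaku} T. Oaku, Algorithms for $b$-functions, restrictions, and algebraic local cohomology groups of $D$-modules. Adv. Appl. Math. 19 (1997), 61--105.
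\bibitem{OT} T. Oaku, N. Takayama, Algorithms for $D$-modules --- restriction, tensor product, localization, and local cohomology groups. J. Pure Appl. Algebra 156 (2001). Numbering as in arXiv:math/9805006.
\bibitem{OTmin} T. Oaku, N. Takayama, Minimal free resolutions of homogenized $D$-modules. J. Symbolic Comput. 32 (2001).
\bibitem{OTW} T. Oaku, N. Takayama, U. Walther, A localization algorithm for $D$-modules. J. Symbolic Comput. 29 (2000).
\bibitem{Sabbah} C. Sabbah, Proximit\'e \'evanescente I. Compositio Math. 62 (1987).
\bibitem{SST} M. Saito, B. Sturmfels, N. Takayama, Gr\"obner Deformations of Hypergeometric Differential Equations. Springer, 2000.
\bibitem{Serre} J.-P. Serre, Local Algebra. Springer, 2000.
\bibitem{TW} H. Tsai, U. Walther, Computing homomorphisms between holonomic $D$-modules. J. Symbolic Comput. 32 (2001); arXiv:math/0007139.
\bibitem{Walther} U. Walther, Algorithmic computation of de Rham cohomology of complements of complex affine varieties. J. Symbolic Comput. 29 (2000); arXiv:math/9807176.
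\end{thebibliography}

\end{document}
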